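# Well-posedness of the Vlasov–Poisson–Boltzmann system in non-convex domains with Cercignani–Lampis walls of arbitrary temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove local existence and uniqueness for large data for the Vlasov–Poisson–Boltzmann system with the Cercignani–Lampis boundary condition. The domain is any bounded $C^{2,\sigma}$ domain, and the wall temperature is any positive Lipschitz function. This removes both the convexity and the temperature restriction from the theorem of Chen, Kim and Li. The data may be discontinuous, cutoff soft potentials are allowed, and uniqueness holds among all Gaussian-bounded weak solutions. The main tool is a Morrey estimate for the measure $\nabla_{x,v}F$.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be bounded, open and connected, with outer normal $n$. Put $\gamma_\pm=\{(x,v)\in\partial\Omega\times\mathbb R^3:\pm n\cdot v>0\}$ and $\langle v\rangle=(1+|v|^2)^{1/2}$. With $D_E=\partial_t+v\cdot\nabla_x+E\cdot\nabla_v$, the system is

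$$D_{E[F]}F=Q^+(F,F)-\nu(F)F,\qquad F|_{\gamma_-}=KF,\qquad F(0)=F_0. \tag{1.1}$$

The field is $E[F]=\pm\nabla\phi$, with either sign, where

$$-\Delta\phi=\rho_F-\frac1{|\Omega|}\int_\Omega\rho_F,\qquad \partial_n\phi=0,\qquad \rho_F=\int F\,dv.$$

The collision terms are

$$Q^+(f,g)=\iint|v-u|^\gamma q_0\,f(u')g(v')\,d\omega\,du,\qquad \nu(f)=\iint|v-u|^\gamma q_0\,f(u)\,d\omega\,du.$$

Here $v'=v+((u-v)\cdot\omega)\omega$, $u'=u+v-v'$, and $q_0$ is a function of $s=\omega\cdot\frac{v-u}{|v-u|}$ with $0\le q_0(s)\le C|s|$.

Let $T_w(x)>0$ be the wall temperature and $T_M=\max T_w$. For accommodation coefficients $0<r_\perp\le1$ and $0<r_\parallel<2$, put $c_\perp=\sqrt{1-r_\perp}$ and $c_\parallel=1-r_\parallel$. Write $v_\perp=v\cdot n$ and $v_\parallel=v-v_\perp n$. The Cercignani–Lampis operator [4] is

$$KF(t,x,v)=\int\mathcal R(x,u,v)F(t,x,u)(n\cdot u)_+\,du,$$

$$\mathcal R=\frac{\int_0^\pi e^{-\Phi}\,d\varphi}{2\pi^2T_w^2(1-c_\parallel^2)(1-c_\perp^2)},\qquad 
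\Phi=\frac{|v_\parallel-c_\parallel u_\parallel|^2}{2T_w(1-c_\parallel^2)}+\frac{|v_\perp-c_\perp e^{i\varphi}u_\perp|^2}{2T_w(1-c_\perp^2)}.$$

The $\varphi$-integral is the usual Bessel factor. One has $\int_{n\cdot v<0}\mathcal R\,|n\cdot v|\,dv=1$ [7, Appendix]. Thus mass is conserved, and the mean of $\rho_F$ is the constant background charge of [7].

A *solution* means a distributional solution $F\ge0$ with $e^{\vartheta'|v|^2}F\in L^\infty$ for some $\vartheta'>0$, whose traces satisfy the initial and boundary conditions.

### Previous results

Chen, Kim and Li [7] proved local well-posedness of (1.1) for $0<\gamma\le1$. They assume that $\Omega$ is $C^3$ and **uniformly convex**, and that $T_w$ is smooth with

$$\frac{\min T_w}{T_M}>\max\Big(\frac{1-r_\parallel}{2-r_\parallel},\ \frac{\sqrt{1-r_\perp}-(1-r_\perp)}{r_\perp}\Big). \tag{1.2}$$

Their data $F_0=e^{-|v|^2/4T_M}f_0$ satisfy

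$$e^{\theta|v|^2}f_0\in L^\infty,\qquad e^{\tilde\theta|v|^2}\alpha^{\beta_0}\nabla_{x,v}f_0\in L^p,\qquad e^{\tilde\theta|v|^2}\nabla_vf_0\in L^3. \tag{1.3}$$

Here $0<\tilde\theta<\theta<1/(4T_M)$, $3<p<6$, $1-2/p<\beta_0<2/3$, and $\alpha$ is a kinetic weight. Their uniqueness is among solutions with weighted Sobolev regularity. Condition (1.2) is also assumed in the corresponding results without a field [5].

For diffuse reflection, Cao, Kim and Lee [3] constructed unique global solutions near equilibrium. Convexity is assumed there, in the results surveyed in [2], and in the recent work of Chen and Jin [6] on inflow conditions. In general domains Mischler [12] constructed renormalized solutions, without uniqueness.

Non-convex walls create discontinuities, as Kim showed for the Boltzmann equation [11]. For that equation, Guo, Kim, Tonon and Trescases [9] proved $BV$ regularity. A $BV$ bound alone does not close the stability estimate for (1.1), because an $L^1$ difference of densities does not produce a bounded difference of fields.

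### The result

Let $\Sigma\subset\bar\Omega$ be the union of $\partial\Omega$ and finitely many, possibly zero, compact pieces of Lipschitz graphs. Put $d_\Sigma=\operatorname{dist}(\cdot,\Sigma)$.

**Theorem 1.** *Let $\partial\Omega$ be $C^{2,\sigma}$ with $0<\sigma<1$, let $T_w$ be positive and Lipschitz, and let $-3<\gamma\le1$. Fix*

$$0<\vartheta<\frac1{2T_M},\qquad 3<p<\infty,\qquad \frac12\le\beta<1-\frac1p,\qquad \delta=\min\Big(\frac\sigma{80},\,1-\frac3p\Big).$$

*Let $0\le F_0\in W^{1,p}_{\rm loc}((\Omega\setminus\Sigma)\times\mathbb R^3)$ satisfy, for some $M,M'>0$,*

$$\|e^{\vartheta\langle v\rangle^2}F_0\|_{L^\infty}\le M,\qquad \|e^{\vartheta\langle v\rangle^2/2}d_\Sigma^\beta\,\nabla_{x,v}F_0\|_{L^p((\Omega\setminus\Sigma)\times\mathbb R^3)}\le M'. \tag{1.4}$$

*There are $T,\Lambda,C>0$, depending on $F_0$ only through $M,M',\Sigma$, with $\Lambda T\le\vartheta/2$, and a solution $F\in C([0,T];L^1)$ of (1.1) with the following properties.*

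*(i) $\|e^{(\vartheta-\Lambda t)\langle v\rangle^2}F(t)\|_\infty\le C_0M$, with $C_0$ independent of $M$ and $M'$.*

*(ii) For $0<t\le T$, $\|E[F](t)\|_{C^{1,\delta}(\bar\Omega)}\le Ct^{-\beta}$ and $F(t)\in BV(\Omega\times\mathbb R^3)$. For every ball $B_r\subset\mathbb R^3$ with $r\le1$,*

$$\int_{(B_r\cap\Omega)\times\mathbb R^3}e^{\vartheta|v|^2/8}\,d|\nabla_{x,v}F(t)|\le Ct^{-\beta}r^{2+\delta}.$$

*(iii) If $H$ is any solution on $[0,T']\subset[0,T]$, with any initial datum, and $\theta>0$, then*

$$\sup_{t\le T'}\|F(t)-H(t)\|_{L^1}\le C_{H,\theta}\,\|e^{\theta|v|^2}(F_0-H(0))\|_{L^1}.$$

*The constant depends on $H$ only through its Gaussian bound. In particular, $F$ is unique.*

The improvements over [7] are these.

- **Convexity is removed.** To our knowledge, uniqueness in general smooth non-convex domains is new even for isothermal diffuse reflection.
- **Condition (1.2) is removed**, for all accommodation coefficients in the stated range.
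- The data class is strictly larger. Section 6 shows that (1.3) implies (1.4). Jumps across $\Sigma$ are allowed, and no compatibility at the wall is required.
- Soft potentials are included, and no regularity is required of the competing solution $H$.

Estimate (ii) replaces the Sobolev estimates of [7], which we do not claim in this setting. Where [7] applies, its solution coincides with ours by (iii).

**Method.** We bound the mass of $|\nabla F|$ on the set of trajectories aimed at a ball of radius $r$. Trajectories tangent to the wall obviously contribute $O(r^2)$, which is critical. Lemma 6 improves this to $O(r^{2+\delta})$. The gain makes the field Lipschitz and makes $|x-y|^{-2}$ integrable against $|\nabla_vF|$.

Cutting off a neighbourhood of the grazing trajectories is an idea from [9]. Deducing stability from a bound on $\nabla_vF$ follows [3]. Correcting a weight by a multiple of $n\cdot v$, as in Section 5, is a standard device of kinetic trace theory.

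## 2. Preliminaries

Put $\Gamma_\pm=[0,T]\times\gamma_\pm$. Lebesgue norms on $\gamma_\pm$ refer to $|n\cdot v|\,dv\,dS$. We use three standard facts.

**(E)** The Neumann field $E$ of a density $\rho$ satisfies

$$\|E\|_{W^{1,6}}+\|E\|_{C^{0,1/2}}\le C\|\rho\|_{L^6},\qquad \|E\|_{C^{1,\delta}}\le C\|\rho\|_{C^{0,\delta}},\qquad |E(x)|\le C\int_\Omega\frac{|\rho(y)|\,dy}{|x-y|^2}.$$

These are the $L^p$ and Schauder estimates [1] and the gradient bound for the Neumann function [10].

**(M)** If $\int_{B_r\cap\Omega}|\nabla\rho|\le Nr^{2+\delta}$ for all balls with $r\le1$, then $[\rho]_{C^{0,\delta}(\bar\Omega)}\le CN$. This is Morrey's lemma [8, Theorem 7.19], after reflection across $\partial\Omega$.

**(T)** Let $E\in L^\infty_tW^{1,6}_x$, $|g|\le Ce^{-c|v|^2}$ and $D_Eg\in L^1$. Then $g\in C_tL^1$, and $g$ has traces on $\Gamma_\pm$, characterized by Green's formula and obeying the same bound. Green's formula also holds for $|g|$, with $D_E|g|=\operatorname{sgn}(g)D_Eg$ and the absolute values of the traces [13].

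### The two kernels

Write $w_\theta=e^{\theta\langle v\rangle^2}$. In the next two lemmas, constants are locally uniform in $\theta$ and $\theta'$. The first lemma is what removes (1.2).

**Lemma 2.** *If $0<\theta<1/(2T_M)$, then*

$$\mathcal R(x,u,v)\,\frac{w_\theta(v)}{w_\theta(u)}\le Ce^{-c(|u|^2+|v|^2)}.$$

*The same holds with $\mathcal R$ replaced by its local Lipschitz constant in $(x,v)$.*

*Proof.* For $-1<c_0<1$ and $\xi,\eta\in\mathbb R^2$,

$$\frac{|\eta-c_0\xi|^2}{2T_w(1-c_0^2)}-\theta|\eta|^2+\theta|\xi|^2=\Big(\frac1{2T_w}-\theta\Big)\frac{|\eta-c_0\xi|^2}{1-c_0^2}+\theta\,\frac{|\xi-c_0\eta|^2}{1-c_0^2}.$$

This is at least $c(|\xi|^2+|\eta|^2)$, because $|\eta-c_0\xi|+|\xi-c_0\eta|\ge(1-|c_0|)(|\xi|+|\eta|)$. Apply it to $(\xi,\eta)=(u_\parallel,v_\parallel)$ and to $(e^{i\varphi}u_\perp,v_\perp)$.

Finally, $\Phi$ is a quadratic form with Lipschitz coefficients, so differentiation costs only a polynomial factor. ∎

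The second lemma is a classical estimate of Carleman–Grad type.

**Lemma 3.** *Let $0<\theta<\theta'$, $0\le f\le e^{-\theta'|v|^2}$ and $g\ge0$. Then*

$$w_\theta\big[Q^+(f,g)+Q^+(g,f)+f\nu(g)\big]\le C\,\kappa*(w_\theta g),$$

*where the convolution is in $v$, and $\kappa(y)=|y|^{-(3-\gamma)/2}e^{-c|y|^2}$ is integrable and radially decreasing.*

*Proof.* Put $y=v'-v$, $z=u'-v\in y^\perp$ and $k=(1-\gamma)/2\in[0,2)$. Since $du\,d\omega=2|y|^{-2}dS_{y^\perp}(z)\,dy$, the collision measure is at most

$$C|y|^{-k}|z|^{-k}\cdot|y|^{-1}dS_{y^\perp}(z)\,dy.$$

This measure is symmetric in $(y,z)$, since its last factor is the Dirac measure of $y\cdot z$. We may therefore place $g$ at $v+y$ in both gain terms. With $s=v\cdot y/|y|$,

$$\frac{w_\theta(v)}{w_\theta(v+y)}\int_{y^\perp}|z|^{-k}e^{-\theta'|v+z|^2}dS(z)\le Ce^{-(\theta'-\theta)s^2-\theta(s+|y|)^2}\le Ce^{-c|y|^2}.$$

The loss term has kernel at most $C|y|^\gamma e^{-(\theta'-\theta)|v|^2-\theta|v+y|^2}\le C\kappa(y)$. ∎

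### Trajectories

Choose $d\in C^{2,\sigma}(\mathbb R^3)$ by smoothly truncating the signed distance to $\partial\Omega$. Thus $\Omega=\{d>0\}$, $|\nabla d|\le1$, and $d$ is the signed distance on $\{|d|<d_0\}$ for some $d_0<1/e$. For all $R,\varepsilon>0$,

$$|B_R\cap\{d_\Sigma\le\varepsilon\}|\le C\varepsilon R^2,\qquad \operatorname{area}(B_R\cap\partial\Omega)\le CR^2. \tag{2.1}$$

Fix $E_*>0$ and $T\le1/4$ with $E_*T\le1$. A Borel field $E$ on $[0,T]\times\mathbb R^3$ is *admissible* if

$$\|E(t)\|_{C^{0,1/2}}\le E_*,\qquad \operatorname{Lip}E(t)\le\ell(t):=(1-\beta)T^{\beta-1}t^{-\beta},\qquad E\cdot n=0\ \text{ on }\partial\Omega.$$

Note that $\int_0^T\ell=1$. Switching from one admissible field to another at a given time preserves admissibility. We set $E=0$ at times outside $[0,T]$.

Below, constants may depend on $E_*$ and on the parameters of the theorem. They do not depend on $T$, the admissible field, the cutoff $\varepsilon$, or the iteration index. Hypotheses containing $e^{-c|v|^2}$ allow any $c>0$.

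For $P=(t,x,v)$, let $Z(s;P)=(X,V)$ solve $\dot X=V$, $\dot V=E(s,X)$, $Z(t)=(x,v)$. These trajectories live in the whole space and ignore the wall. The flow preserves Lebesgue measure. Put $|P'-P|=\langle v\rangle|t'-t|+|x'-x|+|v'-v|$. Gronwall's lemma gives

$$|V(s)-v|\le1,\qquad |Z(s;P')-Z(s;P)|\le C|P'-P|. \tag{2.2}$$

For $s,t\in[0,T]$ with $\tau=|t-s|>0$, the map $v\mapsto X(s;t,x,v)$ is a bijection, and

$$\tfrac\tau2|v-\tilde v|\le|X(s;t,x,v)-X(s;t,x,\tilde v)|\le2\tau|v-\tilde v|. \tag{2.3}$$

Indeed, the difference $Y$ of the two positions satisfies

$$\Big|\frac{Y(s)}{s-t}-(v-\tilde v)\Big|\le\int_0^T\ell|Y|\le\frac14\sup_{s'}\Big|\frac{Y(s')}{s'-t}\Big|.$$

Hence $v\mapsto(X-x)/(s-t)$ is the identity plus a $\frac13$-Lipschitz map.

Define

$$a(x,v)=v\cdot\nabla d(x),\qquad b(x,v)=\nabla^2d(x)(v,v).$$

On the wall, $a=-n\cdot v$. Along a trajectory, $h(s)=d(X(s))$ satisfies

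$$\dot h=a,\qquad |\ddot h-b|=|E\cdot\nabla d|\le C|h|^{1/2},\qquad |\ddot h|\le C\langle v\rangle^2. \tag{2.4}$$

By Rolle's theorem, a trajectory that meets $\partial\Omega$ at two different times satisfies, at both times,

$$|a|\le C_1T\langle V\rangle^2. \tag{2.5}$$

We also use the flux formula: for Borel $f\ge0$,

$$\int_{\mathbb R^6}\sum_{s\in[0,t]:\,Z(s)\in\gamma_\pm}f(s,Z(s;t,z))\,dz=\int_0^t\!\!\int_{\gamma_\pm}f\,|a|\,dv\,dS\,ds. \tag{2.6}$$

For continuous $f$ with compact support in $\{\mp a>0\}$, it follows by integrating $(2\eta)^{-1}\mathbf 1_{|d|<\eta}|a|f$, using measure preservation, and letting $\eta\to0$. The general case follows because both sides are Radon measures.

## 3. Estimates on tubes

For admissible $E$, $0<t\le T$, $x\in\mathbb R^3$ and $0<r\le1$, define the *tube*

$$\mathcal U=\{(s,z)\in[0,t]\times\mathbb R^6:\ X(t;s,z)\in B_r(x)\}.$$

Write $\tau=t-s$ and $\lambda=r/(r+\tau)$. By (2.2) and (2.3), the points $(s,y,v)\in\mathcal U$ with $k-1\le|v|<k$ satisfy:

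$$\begin{gathered}|y-x|\le2k(r+\tau);\\ \text{for fixed }(s,y),\ v\text{ lies in a set of diameter at most }\min(8k\lambda,\,4r/\tau).\end{gathered} \tag{3.1}$$

When we integrate against a Gaussian, the sum over $k$ absorbs all powers of $k$.

For a nonnegative measure $\mu$ on $[0,T]\times\mathbb R^6$, set

$$\|\mu\|_*=\sup_{E,t,x,r}t^\beta r^{-2-\delta}\mu(\mathcal U).$$

Let $[g]_s$ be this norm for the measure $g(z)\,dz$ placed at time $s$. For $A\ge0$ on $[0,T]\times\partial\Omega$, set

$$\|A\|_\partial=\sup_{t,x,r}t^\beta r^{-2-\delta}\int_{(t-r)_+}^t\int_{\partial\Omega\cap B_r(x)}A\,dS\,ds.$$

Let $\mathcal O=[0,T]\times\bar\Omega\times\mathbb R^3$ and fix an admissible $E$. For $P=(t,x,v)\in\mathcal O$, put

$$s_b=\min\{s\in[0,t]:X([s,t])\subset\bar\Omega\},\qquad z_b=(x_b,v_b)=Z(s_b).$$

The trajectory restricted to $[s_b,t]$ is the *segment* of $P$. Put $\iota=1/a(z_b)$ if $z_b\in\gamma_-$, and $\iota=0$ otherwise.

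A *source* $\mu=(g_0,g,g_-)$ is the sum of three nonnegative measures:

- $g_0\,dz$ at time $0$;
- $g\,ds\,dz$ on $[0,T]\times\mathbb R^6$;
- $g_-\,dv\,dS\,ds$ on $\Gamma_-$, with no factor $|n\cdot v|$.

Define

$$\mathcal T\mu(P)=\mathbf 1_{s_b=0}\,g_0(z_b)+\int_{s_b}^tg(s,Z(s))\,ds+\iota\,g_-(s_b,z_b).$$

Let $\mu'$ be the source obtained by restricting $g_-$ to $\{a\le C_1T\langle v\rangle^2\}$.

**Lemma 4.** *Let $0\le m\le\mathcal T\mu$ on $\mathcal O$, with $m=0$ elsewhere. On the wall put $A_m=\int m\,\langle u\rangle^{-5}(n\cdot u)_+\,du$. Then*

$$\sup_s\,[m(s)]_s\le\|\mu\|_*,\qquad \|A_m\|_\partial\le C\|\mu'\|_*.$$

*Proof.* Along the entire trajectory through $(t,z)$, put

$$G_\mu(t,z)=g_0(Z(0))+\int_0^tg(s,Z(s))\,ds+\sum_{s\in[0,t]:\,Z(s)\in\gamma_-}\frac{g_-}{a}(s,Z(s)).$$

By measure preservation and (2.6), $\int_{B_r(x)\times\mathbb R^3}G_\mu(t,z)\,dz=\mu(\mathcal U)$, for any admissible field.

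The section of a tube at time $s$ depends only on its field on $[s,t]$. We may therefore assume that this field equals $E$ on $[0,s]$. Then $m(s,Z(s;t,z))\le G_\mu(t,z)$, which proves the first bound.

For the second, use the field $E$. By (2.5), $\mathcal T\mu=\mathcal T\mu'$ on $\Gamma_+$. A trajectory leaves $\bar\Omega$ immediately after it meets $\gamma_+$, so the segments ending at its different exit times are disjoint. Hence the sum of $m$ over its exits up to time $t$ is at most $G_{\mu'}(t,z)$. By (2.6),

$$\int_{(t-r)_+}^t\int_{\partial\Omega\cap B_r(x)}A_m\le C\iint_{|y-x|\le r(|v|+2)}\langle v\rangle^{-5}G_{\mu'}(t,y,v)\,dy\,dv.$$

For $k-1\le|v|<k$, cover the range of $y$ by $Ck^3$ balls of radius $r$. The series $\sum k^{-2}$ converges. ∎

**Lemma 5.** *For all $\varepsilon>0$:*

*(a) $[\kappa*g]_s\le C[g]_s$ for $g\ge0$.*

*(b) $[\varepsilon^{-1}\mathbf 1_{d_\Sigma\le4\varepsilon}e^{-c|v|^2}]_0\le C$ and $[d_\Sigma^{-\beta}e^{-c|v|^2}|f|]_0\le C\|f\|_{L^p}$.*

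*(c) The source $\mu=(0,0,A(s,y)e^{-c|v|^2})$ satisfies $\|\mu\|_*\le C\|A\|_\partial$ and $\|\mu'\|_*\le CT^{1/2}\|A\|_\partial$.*

*(d) $\|1+\varepsilon^{-1}\mathbf 1_{s\le2\varepsilon}\|_\partial\le C$.*

*Proof.* (a) The case $\tau=0$ is Fubini's theorem. For $\tau>0$ and fixed $(y,u)$, change variables from $v$ to

$$\xi=\big(X(t;s,y,v)-X(t;s,y,u)\big)/\tau.$$

By (2.3), $dv\le8\,d\xi$ and $\kappa(v-u)\le\kappa(\xi/2)$. The integral of $\kappa*g$ over the section of $\mathcal U$ is thus at most

$$8\int\kappa(\xi/2)\iint_{X(t;s,y,u)\in B_r(x-\tau\xi)}g(y,u)\,dy\,du\,d\xi\le C[g]_s\,t^{-\beta}r^{2+\delta}.$$

(b) By (2.1) and (3.1), the first integral is at most

$$C(r+t)^2\lambda^3=Cr^3/(r+t)\le Cr^{2+\delta}t^{-\delta},$$

and $\delta\le\beta$. Let $p'=p/(p-1)$. Since $\beta p'<1$, (2.1) gives $\int_{B_R}d_\Sigma^{-\beta p'}\le CR^{3-\beta p'}$. Hölder's inequality bounds the second integral by $C\|f\|_p\,r^{3/p'}(r+t)^{-\beta}$, and $3/p'\ge2+\delta$.

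(c) Put $\Delta=r+\tau+|x-y|$. In (3.1) we have $\lambda\le3kr/\Delta$. For fixed $(s,y)$, the Gaussian integral in $v$ over the tube is therefore at most $C(r/\Delta)^3$. For $\mu'$, the velocity also lies in a slab of width $CTk^2$, and the bound becomes

$$C(r/\Delta)^2\min(T,r/\Delta)\le CT^{1/2}(r/\Delta)^{5/2}.$$

For every $R>0$, the integral of $A$ over $\{s\le t,\ \Delta\le R\}$ is at most $C\|A\|_\partial t^{-\beta}R^{2+\delta}$. Sum over $R=2^ir$, using $2+\delta<5/2$.

(d) The constant contributes $Cr^3$. The other term contributes only if $t\le r+2\varepsilon$, and then at most $Cr^3/(r+2\varepsilon)\le Cr^{2+\delta}t^{-\delta}$. ∎

We now turn to the grazing set. For $0<4\varepsilon<d_0$, define

$$\mathcal G_\varepsilon=\{|d|+|a|\le\varepsilon\},\qquad \Xi=\varepsilon^{-1}\big(|b|+\varepsilon^{1/2}\big)\mathbf 1_{\mathcal G_{4\varepsilon}}.$$

By (2.4), along any trajectory,

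$$\Big|\frac{d}{ds}\big(|d|+|a|\big)\Big|\le C\varepsilon\,\Xi\quad\text{at almost every time spent in }\mathcal G_{4\varepsilon}. \tag{3.2}$$

**Lemma 6 (grazing estimate).** *Let $\varsigma$ be either surface measure on $\partial\Omega$ or $\varepsilon^{-1}\mathbf 1_{|d|\le4\varepsilon}\,dy$. Then $\mu=\Xi\,e^{-c|v|^2}\,dv\,\varsigma(dy)\,ds$ satisfies $\|\mu\|_*\le C$.*

*Proof.* In both cases $\varsigma(B_R)\le CR^2$. Fix a tube and put $\varrho=\max(r,\varepsilon)$. We show that $\mu(\mathcal U)\le Cr^{2+\delta}$.

*Step 1: the critical bound.* We have

$$\mu\le C\mu_0,\qquad \mu_0=\varepsilon^{-1}\mathbf 1_{\mathcal G_{4\varepsilon}}e^{-c|v|^2/2}\,dv\,\varsigma(dy)\,ds.$$

For fixed $y$, the condition $|a|\le4\varepsilon$ confines $v$ to a slab of width $8\varepsilon$. By (3.1), the section of $\mathcal U$ at time $s$ has $\mu_0$-mass at most

$$C(r+\tau)^2\lambda^2\min\Big(1,\frac r{\tau\varepsilon}\Big)\le Cr^{2+\delta}(\tau\varrho)^{-\delta}.$$

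This proves the lemma unless $\varrho$ is smaller than a fixed constant, which we now assume.

Put $L=\varrho^{-\sigma/40}$, so that $\varrho^{-\delta}\le L^{1/2}$. The region $\tau\le1/L$ contributes at most $Cr^{2+\delta}L^{\delta-1/2}$. Where $|v|\ge L$ or $|b|\le1/L$, we have $\mu\le CL^{-1}\mu_0$. These contributions are acceptable. It remains to bound $\mu(\mathcal V)$, where

$$\mathcal V=\{(s,y,v)\in\mathcal U:\ (y,v)\in\mathcal G_{4\varepsilon},\ \tau\ge1/L,\ |v|\le L,\ |b|\ge1/L\}.$$

*Step 2: reduction to trajectories through the centre.* Let $Y_s$ be the set of positions occurring in $\mathcal V$ at time $s$. For fixed $(s,y)$, the allowed velocities have measure at most

$$C(Lr)^2\min(\varepsilon,Lr)\le CL^3\varepsilon r^3/\varrho.$$

A maximal $\varrho$-separated subset of $Y_s$ shows that $\varsigma(Y_s)\le C\varrho^{-1}|Y_s+B_\varrho|$. Hence

$$\mu(\mathcal V)\le CL^3r^3\varrho^{-2}\int_0^t|Y_s+B_\varrho|\,ds. \tag{3.3}$$

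Let $(s,y,v)\in\mathcal V$ and $|\tilde y-y|<\varrho$. By (2.3), $\tilde y=X(s;t,x,\xi)$ for a unique $\xi$. Since $|X(t;s,\tilde y,v)-x|\le C\varrho$, (2.3) also gives $|V(s;t,x,\xi)-v|\le CL\varrho$.

Put $h_\xi(s)=d(X(s;t,x,\xi))$. It follows that $(s,\xi)$ belongs to the set $\mathcal B$ defined by

$$\tau\ge\frac1L,\quad |\xi|\le L+2,\quad |h_\xi|\le5\varrho,\quad |\dot h_\xi|\le CL\varrho,\quad |b(Z(s;t,x,\xi))|\ge\frac1{2L}.$$

For the last condition, note that $b$ has changed by at most $CL^2\varrho^\sigma$. The map $\xi\mapsto\tilde y$ is 1-Lipschitz, so the integral in (3.3) is at most $|\mathcal B|$.

*Step 3: tangencies with curvature are brief.* We may assume $t\ge1/L$. Divide $[0,t]$ into intervals $J$ of length between $\varrho^{1/2}/2$ and $\varrho^{1/2}$. Suppose that $s_*\in J$ and $(s_*,\xi)\in\mathcal B$. By (2.4) and the Hölder continuity of $\nabla^2d$, on $J$ we have

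$$\tau\ge\frac1{2L},\qquad |h_\xi|\le CL^2\varrho,\qquad |\ddot h_\xi-b(Z(s_*))|\le CL^3\varrho^{\sigma/2}\le\frac1{4L}.$$

Thus $\dot h_\xi$ is monotone on $J$, with $|\ddot h_\xi|\ge1/(4L)$. The times $s\in J$ with $(s,\xi)\in\mathcal B$ therefore have measure at most $CL^2\varrho\le CL^2\varrho^{1/2}|J|$. Summing over $J$ and integrating in $\xi$,

$$|\mathcal B|\le CL^2\varrho^{1/2}\,\big|\{(s,\xi):\tau\ge1/(2L),\ |h_\xi(s)|\le CL^2\varrho\}\big|\le CL^7\varrho^{3/2}.$$

The last step uses (2.3), which costs $L^3$, and the volume $CL^2\varrho$ of the boundary layer. By (3.3),

$$\mu(\mathcal V)\le CL^{10}r^3\varrho^{-1/2}\le Cr^3\varrho^{-3/4}\le Cr^{9/4}.\qquad∎$$

## 4. Approximate solutions

Let

$$W=e^{(\vartheta-\Lambda t)\langle v\rangle^2},\qquad w=W^{1/4},\qquad \Lambda T\le\vartheta/2.$$

Both exponents stay in $[\vartheta/8,\vartheta]$, so Lemmas 2 and 3 apply uniformly.

We measure derivatives by the pointwise Lipschitz constant

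$$\operatorname{lip}f(P)=\limsup_{P'\to P}\frac{|f(P')-f(P)|}{|P'-P|},$$

with $P'$ in the domain of $f$. It is defined at boundary points too. If it is locally bounded on $\mathcal O$, then $f$ is locally Lipschitz, by integration along paths in $\mathcal O$.

Let $\zeta(s)=\min(1,(s-1)_+)$, and let $\varphi_\varepsilon$ be a mollifier on $\mathbb R^6$ of radius $\varepsilon/2$. On $\bar\Omega\times\mathbb R^3$ define

$$F_0^\varepsilon=\zeta(d_\Sigma/\varepsilon)\,\big(1-\zeta(\varepsilon|v|)\big)\,(\varphi_\varepsilon*F_0).$$

This function is Lipschitz, has compact support, and vanishes near the wall. On the mollification balls, $d_\Sigma$ and the Gaussian weights vary by bounded factors. Hence $W(0)F_0^\varepsilon\le M_0:=C_\vartheta M$, and

$$w(0)\operatorname{lip}F_0^\varepsilon\le Ce^{-c|v|^2}\big(1+\varepsilon^{-1}\mathbf 1_{d_\Sigma\le4\varepsilon}+d_\Sigma^{-\beta}f_\varepsilon\big),\qquad \|f_\varepsilon\|_p\le M'. \tag{4.1}$$

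By Lemma 2, $W\,K(1/W)\le C_K$. Set $M_2=4C_KM_0$ and $M_1=2M_0+M_2$.

Starting with $F^0=0$, we construct functions $F^j$ on $\mathcal O$ such that:

- **(H1)** $0\le WF^j\le M_1$ and $W\,KF^j\le M_2$.
- **(H2)** $m^j:=w\operatorname{lip}F^j$ is bounded, by a constant that may depend on $j$.
- **(H3)** $\sup_s[m^j(s)]_s\le N_1$ and $\|A_{m^j}\|_\partial\le N_2$.

The remaining constants are chosen in the order $E_*,\Lambda,N_2,N_1,T$. The generic constants do not depend on $N_1$ or $N_2$. Assume (H1)–(H3) for $F^j$.

### Step 1: the field and the next iterate

Extend $E[F^j]$ to a field $E^j$ on $\mathbb R^3$ by reflection and a fixed cutoff. By (E) and (H1), $\|E^j(t)\|_{C^{0,1/2}}\le E_*:=C(\Omega,\vartheta)M_1$. Taking tubes with $t=s$ in (H3) gives

$$\int_{B_r\times\mathbb R^3}m^j(t)\le N_1t^{-\beta}r^{2+\delta}. \tag{4.2}$$

By (M) and (E),

$$\|E[F^j](t)\|_{C^{1,\delta}(\bar\Omega)}\le C(1+N_1)t^{-\beta}. \tag{4.3}$$

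So $E^j$ is admissible once $(1+N_1)T^{1-\beta}$ is small. We use its trajectories for the rest of this section.

Put $\nu^j=\nu(F^j)$, $Q^j=Q^+(F^j,F^j)$ and $\psi=\zeta((|d|+|a|)/\varepsilon)$. With all integrals taken along the segment of $P$, define

$$\tilde F(P)=e^{-\int_{s_b}^t\nu^j}\Big[F_0^\varepsilon(z_b)+\zeta(s_b/\varepsilon)\,KF^j(s_b,z_b)\Big]+\int_{s_b}^te^{-\int_s^t\nu^j}Q^j\,ds,$$

$$\chi(P)=\min_{s_b\le s\le t}\psi(Z(s)),\qquad F^{j+1}=\chi\tilde F.$$

The first term in the bracket vanishes if $s_b>0$. The second is read as zero if $s_b=0$. The number $\varepsilon=\varepsilon_j$ is chosen in Step 5.

### Step 2: proof of (H1)

If $\Lambda\ge4\vartheta E_*$, then $\frac d{ds}\log W(s,V(s))\le-\frac\Lambda2\langle V\rangle^2$. In particular, $W$ and $w$ decrease along trajectories.

Conservation of energy in collisions gives $WQ^j\le M_1^2\nu(1/W)\le CM_1^2\langle v\rangle$. Therefore

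$$W(t,v)\int_{s_b}^tQ^j\,ds\le CM_1^2\int_0^te^{-\frac\Lambda2\int_s^t\langle V\rangle^2}\langle V(s)\rangle^2\,ds\le\frac{2CM_1^2}\Lambda\le M_0$$

for $\Lambda$ large. Hence $WF^{j+1}\le2M_0+M_2\mathbf 1_{s_b>0}\le M_1$.

At a point $(t,x,u)\in\Gamma_+$ with $s_b>0$, (2.5) gives $n\cdot u\le C_1T\langle u\rangle^2$. By Lemma 2,

$$W\,KF^{j+1}\le2C_KM_0+CTM_2\le M_2$$

for $T$ small.

### Step 3: pointwise derivative bounds and (H2)

Call $P$ *singular* if $d=a=0$ somewhere on its segment. We claim that $\chi$ then vanishes near $P$.

Let $s_*$ be the last such time. If $s_*=t$, then $\psi$ vanishes near $P$ and the claim follows. Otherwise $h>0$ on $(s_*,t)$, since an interior zero of $h\ge0$ is a critical point. Moreover, either $h(t)>0$ or $\dot h(t)<0$. Choose $s_1\in(s_*,t)$ with $|d|+|a|<\varepsilon$ at $Z(s_1)$. The function $h$ depends continuously on $P$ in the $C^1$ norm. So the segment of every nearby $P'\in\mathcal O$ reaches back to $s_1$, and $\chi(P')=0$.

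Now let $P$ be nonsingular. Then $h>0$ on $(s_b,t)$, and any zero of $h$ at an endpoint is simple. The same continuity gives two cases.

- If $z_b\notin\gamma_-$, then $s_b=0$ near $P$.
- If $z_b\in\gamma_-$, then near $P$ the time $s_b$ is the positive part of the unique nearby zero of $h$.

By (2.2), in both cases

$$\operatorname{lip}s_b\le C\iota,\qquad \operatorname{lip}z_b\le C(1+\langle v\rangle\iota),\qquad 1\le\mathbf 1_{s_b=0}+C\langle v\rangle\iota. \tag{4.4}$$

By (H2) and Fatou's lemma, we may bound $\operatorname{lip}$ of each integral below by the integral of $\operatorname{lip}$. The collision operators commute with translations in $v$. Thus, at fixed time,

$$\operatorname{lip}_{x,v}Q^j\le Q^+(\operatorname{lip}F^j,F^j)+Q^+(F^j,\operatorname{lip}F^j),\qquad \operatorname{lip}_{x,v}\nu^j\le\nu(\operatorname{lip}F^j).$$

Lemmas 3 and 2 now give

$$w\operatorname{lip}_{x,v}Q^j+e^{-c|v|^2}\operatorname{lip}_{x,v}\nu^j\le C\kappa*m^j,\qquad w\operatorname{lip}(KF^j)\le Ce^{-c|v|^2}(1+A_{m^j}). \tag{4.5}$$

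Compare the formulas for $\tilde F$ at $P$ and at a nearby $P'$. On the common part of the two time intervals, use (2.2) and (4.5). The remaining parts have length at most $|t-t'|+|s_b-s_b'|$, and there $\nu^j+WQ^j\le C\langle v\rangle$. For the bracket, use (4.4) and (4.5). Since the weights decrease along trajectories and $w/W\le e^{-c|v|^2}$, we obtain

$$\begin{aligned}w\operatorname{lip}\tilde F\le{}&C\,\mathbf 1_{s_b=0}\big[(w(0)\operatorname{lip}F_0^\varepsilon)(z_b)+e^{-c|v|^2}\big]+C\int_{s_b}^t(\kappa*m^j)(s,Z(s))\,ds\\&+C\iota\,e^{-c|v|^2}\big[1+\varepsilon^{-1}\mathbf 1_{s_b\le2\varepsilon}+A_{m^j}(s_b,x_b)\big].\end{aligned} \tag{4.6}$$

Next consider $\chi$. Let $I(P)=1$ if the segment meets $\mathcal G_{2\varepsilon}$, and $I(P)=0$ otherwise. If $I(P)=0$, then $\chi=1$ near $P$.

In general, changing the trajectory and the upper endpoint changes the minimum by at most $C\langle v\rangle\varepsilon^{-1}|P'-P|$. By (3.2), moving the lower endpoint contributes at most $C\,\Xi(z_b)\operatorname{lip}s_b$ to $\operatorname{lip}\chi$. Hence

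$$\operatorname{lip}\chi\le C\langle v\rangle\varepsilon^{-1}I+C\iota\,\Xi(z_b). \tag{4.7}$$

If $z_b\in\gamma_-$ and $a(z_b)<\varepsilon$, then $\chi$ vanishes near $P$. At all other nonsingular points, $\iota\le1/\varepsilon$. Thus (4.6) and (4.7) prove (H2) for $F^{j+1}$. They also show that $\chi$ is locally Lipschitz.

### Step 4: proof of (H3)

If $I=1$ and $z_b\notin\mathcal G_{4\varepsilon}$, then $|d|+|a|$ falls from $4\varepsilon$ to $2\varepsilon$ along the segment. By (3.2),

$$I\le\mathbf 1_{\mathcal G_{4\varepsilon}}(z_b)+C\int_{s_b}^t\Xi(Z(s))\,ds.$$

At nonsingular points we also have

$$\varepsilon^{-1}\mathbf 1_{\mathcal G_{4\varepsilon}}(z_b)\le4\iota+\varepsilon^{-1}\mathbf 1_{s_b=0}\mathbf 1_{d_\Sigma(x_b)\le4\varepsilon}.$$

Combining these with (4.1), (4.6) and (4.7) gives $m^{j+1}\le\mathcal T\mu$ on $\mathcal O$, where

$$\begin{aligned}g_0&=Ce^{-c|v|^2}\mathbf 1_{\bar\Omega}\big(1+\varepsilon^{-1}\mathbf 1_{d_\Sigma\le4\varepsilon}+d_\Sigma^{-\beta}f_\varepsilon\big),\\ g&=C\kappa*m^j+C\varepsilon^{-1}\Xi\,e^{-c|v|^2},\\ g_-&=Ce^{-c|v|^2}\big(1+\varepsilon^{-1}\mathbf 1_{s\le2\varepsilon}+\Xi+A_{m^j}\big).\end{aligned}$$

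Lemma 6 handles the two terms containing $\Xi$. Lemma 5 handles all the others; for the first term of $g_0$, use (b) with $\varepsilon=\operatorname{diam}\Omega$. Lemma 4 then yields

$$\sup_s[m^{j+1}(s)]_s\le C_2(1+TN_1+N_2),\qquad \|A_{m^{j+1}}\|_\partial\le C_2(1+TN_1+T^{1/2}N_2).$$

Take $N_2=3C_2$ and $N_1=C_2(2+N_2)$. Then take $T$ so small that $TN_1\le1$, $T^{1/2}N_2\le1$, and the earlier smallness conditions hold. This proves (H3), with $T$ independent of $j$ and $\varepsilon$.

### Step 5: the defects

Along a trajectory inside $\Omega$, the time $s_b$ is constant and $\chi$ is a running minimum. So $|D_{E^j}\chi|\le C\Xi$ almost everywhere, and

$$(D_{E^j}+\nu^j)F^{j+1}=Q^j+e^j,\qquad F^{j+1}|_{\Gamma_-}=KF^j+e_-^j,\qquad F^{j+1}(0)=\psi F_0^\varepsilon, \tag{4.8}$$

where

$$|e^j|\le C\langle v\rangle W^{-1}(1-\chi+\Xi),\qquad e^j_-=\big(\psi\,\zeta(t/\varepsilon)-1\big)KF^j.$$

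We have $\iint\Xi\langle v\rangle^{-10}\,dx\,dv\le C\varepsilon$, and $\chi=\psi$ on $\Gamma_-$ and at $t=0$. Green's formula and Gronwall's lemma therefore give

$$\sup_t\iint_{\Omega\times\mathbb R^3}(1-\chi)\langle v\rangle^{-10}\,dx\,dv\le C\varepsilon.$$

All the defects thus tend to zero with $\varepsilon$. We choose $\varepsilon_j$ so that

$$\|we^j\|_{L^1(\mathcal O)}+\|we^j_-\|_{L^1(\Gamma_-)}+\|w(0)(F^{j+1}(0)-F_0)\|_{L^1}\le2^{-j}. \tag{4.9}$$

This completes the induction.

## 5. Convergence and uniqueness

One estimate gives both. Let $H,H'\ge0$ and their traces be bounded by $Ce^{-\vartheta'|v|^2}$ on $[0,T']\subset[0,T]$. Suppose that

$$(D_{E[H]}+\nu(H))H'=Q^+(H,H)+e,\qquad H'|_{\Gamma_-}=KH+e_-.$$

Put $\eta=\|we\|_{L^1}+\|we_-\|_{L^1(\Gamma_-)}$. Choose $0<\theta_0\le\min(\vartheta/8,\vartheta'/2)$ and $\Lambda_1\ge2\|E[H]\|_\infty$, and set

$$w_1=\exp\big(\theta_0e^{-\Lambda_1t}\langle v\rangle^2\big).$$

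Then $1\le w_1\le w$ and $D_{E[H]}w_1\le0$. Constants may now depend on $\theta_0$, $\Lambda_1$ and the Gaussian bound.

**A weight that the wall contracts.** Let $K^*f(u)=\int_{n\cdot v<0}\mathcal R\,f(v)|n\cdot v|\,dv$, so that $K^*1=1$. By Lemma 2, there is $R_0$ such that $K^*w_1\le w_1/2$ for $|u|\ge R_0$.

For $|u|\le R_0$ we have $K^*w_1\le C'$. There also $K^*(a/\langle v\rangle)\ge c'>0$, because $\mathcal R$ is positive and continuous. Put

$$\Psi=w_1+C_3\big(1-a/\langle v\rangle\big),\qquad C_3=C'/c'.$$

On $\gamma_+$ we have $\Psi\ge w_1+C_3$. In both ranges of $u$, therefore,

$$K^*\Psi\le\tfrac12w_1+C_3\le q\Psi,\qquad q=\frac{C_3+1/2}{C_3+1}<1. \tag{5.1}$$

Moreover $w_1\le\Psi\le Cw_1$ and $D_{E[H]}\Psi\le C\langle v\rangle\le C\Psi$.

**The difference estimate.** Let $g=F^j-H$ and $g'=F^{j+1}-H'$. By (4.8),

$$(D_{E[H]}+\nu(H))g'=-E[g]\cdot\nabla_vF^{j+1}-\nu(g)F^{j+1}+Q^+(g,F^j)+Q^+(H,g)+e^j-e.$$

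No derivative of $H$ or $H'$ appears on the right. Write $I_g(t)=\|\Psi g(t)\|_{L^1}$ and $J_g(t)=\|\Psi g(t)\|_{L^1(\gamma_+)}$.

By Lemma 3, the collision terms on the right have $\Psi$-weighted $L^1$ norm at most $CI_g$. By (E),

$$\iint\Psi\,|E[g]|\,|\nabla_vF^{j+1}|\,dx\,dv\le C\|g(t)\|_{L^1}\sup_y\iint\frac{m^{j+1}(t,x,v)}{|x-y|^2}\,dx\,dv\le Ct^{-\beta}I_g.$$

The last step sums (4.2) over dyadic annuli and uses $\delta>0$. Now (T), (5.1) and $\nu(H)\ge0$ give

$$\dot I_{g'}+J_{g'}\le C_4t^{-\beta}(I_{g'}+I_g)+qJ_g+\mathcal E(t),\qquad \int_0^{T'}\mathcal E\le C(2^{-j}+\eta).$$

Define

$$\Theta(t)=\exp\Big(-C_4(1+q^{-1})\int_0^ts^{-\beta}ds\Big),\qquad \|g\|_\#=\int_0^{T'}\Theta\,\big(q^{-1}C_4t^{-\beta}I_g+J_g\big)\,dt.$$

Since $\beta<1$, $\Theta$ is bounded below. Multiplying by $\Theta$ and integrating,

$$\max\Big(\sup_t\Theta I_{g'},\ \|g'\|_\#\Big)\le q\|g\|_\#+I_{g'}(0)+C(2^{-j}+\eta). \tag{5.2}$$

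**Existence, (i) and (ii).** Take $(H,H')=(F^{j+1},F^{j+2})$, with $\vartheta'=\vartheta/2$, $\theta_0=\vartheta/8$ and $\Lambda_1=2E_*$. By (4.9) and (5.2), the numbers $u_j=\|F^j-F^{j+1}\|_\#$ satisfy $u_{j+1}\le qu_j+C2^{-j}$. They are therefore summable.

By (5.2) again, $F^j$ converges to some $F$ in $C([0,T];L^1)$, and the traces converge in $L^1(\Gamma_+)$. By (4.8), they also converge in $L^1(\Gamma_-)$.

The uniform Gaussian bound and (E) give uniform convergence of the fields. Lemma 3 gives $L^1$ convergence of the collision terms. Passing to the limit in Green's formula for (4.8) shows that $F$ solves (1.1).

Statement (i) follows from (H1), since $M_1=(2+4C_K)C_\vartheta M$. Statement (ii) follows from (4.2), (4.3) and lower semicontinuity.

**Proof of (iii).** Let $H=H'$ be any solution, so that $\eta=0$, and choose $\theta_0\le\theta$. Put $\Delta_0=\|e^{\theta|v|^2}(F_0-H(0))\|_{L^1}$. By (5.2),

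$$\|F^{j+1}-H\|_\#\le q\|F^j-H\|_\#+C\Delta_0+C2^{-j}.$$

Hence $\limsup_j\|F^j-H\|_\#\le C\Delta_0$. One more use of (5.2) gives $\sup_t\|F(t)-H(t)\|_{L^1}\le C\Delta_0$. Theorem 1 is proved. ∎

## 6. The data of Chen–Kim–Li are included

Let $\Omega$ be convex and $C^3$, and let $F_0\ge0$ satisfy (1.3). We verify (1.4) with $\Sigma=\partial\Omega$.

At time zero, the weight $\alpha(x,v)$ is defined through the backward trajectory in the field $e^{-|s|}E[F_0]$, $s\le0$; see [2, 7]. It equals $1$ unless this trajectory reaches the wall within a fixed time, at a point $(x_b,v_b)$. In that case it is a convex combination of $1$ and $|n(x_b)\cdot v_b|$.

Suppose $\alpha(x,v)\le\eta$ with $\eta>0$ small. Then the trajectory leaves the wall with $h=0$ and $\dot h\le\eta$. While $h<d_0$, convexity gives $b\le0$. The Neumann field of a bounded density is log-Lipschitz and tangent to the wall. Hence

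$$\ddot h\le Ch\log(1/h)\le C\log(1/\eta)\,(h+\eta).$$

Comparison with the linear equation gives $h\le2\eta\exp\big(C\sqrt{\log(1/\eta)}\big)$, which in particular keeps $h<d_0$.

Thus $d_\Sigma\le C_\lambda\alpha^\lambda$ for every $0<\lambda<1$. Taking $\lambda=3\beta_0/2$ gives $d_\Sigma^{2/3}\le C\alpha^{\beta_0}$.

Finally, put $\vartheta=\theta+1/(4T_M)<1/(2T_M)$. Then $e^{\vartheta|v|^2}F_0\in L^\infty$, and

$$e^{\vartheta|v|^2/2}|\nabla_{x,v}F_0|\le|\nabla_{x,v}f_0|+C|v||f_0|.$$

So (1.4) holds with $\beta=2/3<1-1/p$. The third condition in (1.3) is not needed.

## References

1. S. Agmon, A. Douglis, L. Nirenberg, *Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I*, Comm. Pure Appl. Math. 12 (1959).
2. Y. Cao, C. Kim, *On some recent progress in the Vlasov–Poisson–Boltzmann system with diffuse reflection boundary*, arXiv:2012.09909.
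3. Y. Cao, C. Kim, D. Lee, *Global strong solutions of the Vlasov–Poisson–Boltzmann system in bounded domains*, Arch. Ration. Mech. Anal. 233 (2019).
4. C. Cercignani, M. Lampis, *Kinetic models for gas–surface interactions*, Transport Theory Statist. Phys. 1 (1971).
5. H. Chen, *Cercignani–Lampis boundary in the Boltzmann theory*, arXiv:1906.01808; *Regularity of Boltzmann equation with Cercignani–Lampis boundary in convex domain*, arXiv:2105.10052.
6. H. Chen, J. Jin, *Stationary Vlasov–Poisson–Boltzmann system in a convex domain*, arXiv:2606.04960.
7. H. Chen, C. Kim, Q. Li, *Local well-posedness of Vlasov–Poisson–Boltzmann equation with generalized diffuse boundary condition*, J. Stat. Phys. 179 (2020); arXiv:2103.14665.
8. D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
9. Y. Guo, C. Kim, D. Tonon, A. Trescases, *BV-regularity of the Boltzmann equation in non-convex domains*, Arch. Ration. Mech. Anal. 220 (2016).
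10. C. Kenig, F. Lin, Z. Shen, *Homogenization of elliptic systems with Neumann boundary conditions*, J. Amer. Math. Soc. 26 (2013).
11. C. Kim, *Formation and propagation of discontinuity for Boltzmann equation in non-convex domains*, Comm. Math. Phys. 308 (2011).
12. S. Mischler, *On the initial boundary value problem for the Vlasov–Poisson–Boltzmann system*, Comm. Math. Phys. 210 (2000).
13. S. Mischler, *On the trace problem for solutions of the Vlasov equation*, Comm. Partial Differential Equations 25 (2000).
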